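# The Percentile Bootstrap Is Valid for Stochastic Programs at Almost Every Constraint Level

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimization-based sensitivity analysis solves a program whose objective and constraints are both estimated, and measures uncertainty by solving it again on bootstrap samples. Known guarantees for this practice require a fixed feasible set, convexity or a constraint qualification. We show that, at almost every right-hand side of finitely many inequality constraints, none of these is needed. If the usual bootstrap expansion holds for each fixed decision and a solution exists, the percentile bootstrap gives an asymptotically valid lower confidence bound for the minimum. The decision set is arbitrary and no entropy condition is imposed. For bounded sample averages, not even a solution needs to exist. We also prove a version that is uniform over all bounded programs and all distributions, identify the limit law under a Donsker condition, and give a rate for semialgebraic programs. These results justify the percentile intervals of Freidling and Zhao (2023) at almost every choice of sensitivity bounds. The exceptions are real: with tied benchmarks, their limiting coverage can be arbitrarily close to zero.

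## 1 Introduction

Causal conclusions from observational data rest on assumptions that the data cannot check. A sensitivity analysis weakens these assumptions by a chosen amount and reports the effects that remain possible. The lower end of this partially identified region (PIR) has the form

$$v(b)=\inf\{\beta(\psi):\psi\in\Psi,\ g(\psi)\le b\}.\tag{1}$$

Here $\psi$ describes the unobserved variables, $\beta$ is the effect, and $b\in\mathbb R^m$ collects the bounds chosen by the analyst. When the bounds are calibrated against observed covariates, both $\beta$ and $g$ must be estimated.

Freidling and Zhao (2023) develop this approach for linear models and obtain sensitivity intervals by bootstrapping (1). Their simulations are favourable, but their programs are nonconvex. They leave open the justification of the bootstrap and, more broadly, the asymptotic theory of the optimal value of a general stochastic program.

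The difficulty lies in the constraints. If the feasible set is known, a fixed solution is feasible in every resample. Zhao, Small and Bhattacharya (2019) use this to prove validity of the percentile bootstrap. With estimated constraints, a solution is typically infeasible in a fixed fraction of the resamples. The classical remedy moves it back into the feasible set by means of a constraint qualification (Shapiro, 1991). Such conditions are hard to verify, and they are unavailable when $\Psi$ has no convex or smooth structure.

We instead exchange the solution for a near-solution of (1) at a nearby level. Because $v$ is monotone, for almost every $b$ there are such near-solutions in every direction, with almost the same estimation error. This leads to four results.

1. **Coverage.** The percentile bootstrap is valid at almost every $b$, without convexity, smoothness, uniqueness or any restriction on the size of $\Psi$ (Theorem 3.1).
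2. **Limit Distribution.** Under a Donsker condition, Shapiro's formula for convex programs extends to nonconvex ones at almost every $b$, with one multiplier common to all solutions (Theorem 3.2).
3. **Uniformity.** For every bounded program and every distribution, coverage is nearly nominal or better at most $b$, except in a bounded number of geometric ranges of sample sizes. The bound depends on neither the program nor the distribution (Theorem 4.1). For semialgebraic programs there are no exceptional ranges and we obtain a rate (Theorem 4.2).
4. **Partial Correlations.** The percentile intervals of Freidling and Zhao are valid at almost every $b$, with any number of confounders and instruments. They are not valid at every $b$ (Section 5).

The closest earlier work is that of Cho and Russell (2024). They randomly perturb the objective and constraints of a *linear* program, so that its solution and multipliers become unique, and then apply the bootstrap. The idea that monotonicity makes almost every right-hand side well behaved goes back to Clarke (1976), who used it to obtain multiplier rules.

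Section 2 sets up the problem, Sections 3 and 4 state the general results, and Section 5 applies them. Section 6 discusses related methods and limitations. Proofs are in the appendices.

## 2 Stochastic Programs and their Value Functions

### 2.1 Set-up

Let $V_1,\dots,V_n$ be i.i.d. from a distribution $P$ on a Polish space, and let $V_1^*,\dots,V_n^*$ be drawn from them with replacement. We write $\mathbb P$ for the joint law and $\mathbb P^*$ for the conditional law given the data.

The set $\Psi$ is nonempty and otherwise arbitrary. It absorbs all known constraints. Put $c=(\beta,g):\Psi\to\mathbb R^{1+m}$, with $m\ge1$. We split vectors in $\mathbb R^{1+m}$ as $z=(z_0,z_g)$. Inequalities are componentwise, $|\cdot|$ is the maximum norm, and $\mathbf 1$ is a vector of ones.

For each $\psi$, let $\hat c(\psi)$ and $\hat c^*(\psi)$ be measurable estimates from the sample and the resample. Substituting them into (1) gives $\hat v(b)$ and $\hat v^*(b)$, with $\inf\emptyset=+\infty$. For $\alpha\in(0,1)$, the percentile bound and its coverage with tolerance $\eta\ge0$ are

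$$L_n(b)=\inf\{y:\mathbb P^*(\hat v^*(b)\le y)\ge\alpha\},\qquad \pi_n(b,\eta)=\mathbb P\{L_n(b)\le v(b)+\eta/\sqrt n\}.$$

If the last event is not measurable, we use inner probability. Assigning $-\infty$ to infeasible resamples, as Freidling and Zhao do, can only increase coverage. Upper bounds for the maximum follow on replacing $\beta$ by $-\beta$.

For a mean-zero function $\varphi$, let

$$S_n(\varphi)=n^{-1/2}\sum_i\varphi(V_i),\qquad S_n^*(\varphi)=n^{-1/2}\sum_i\varphi(V_i^*).$$

For scalar $\varphi$ we have $\mathbb E S_n^*(\varphi)^2\le2\mathbb E\varphi(V)^2$.

**Definition 2.1.** The program is *pointwise regular* if, for each fixed $\psi$, there is a mean-zero $\varphi_\psi\in L^2(P)^{1+m}$ with

$$\sqrt n\{\hat c(\psi)-c(\psi)\}=S_n(\varphi_\psi)+o_{\mathbb P}(1),\qquad \sqrt n\{\hat c^*(\psi)-c(\psi)\}=S_n^*(\varphi_\psi)+o_{\mathbb P}(1).$$

It is a *bounded average program* if $c(\psi)=\mathbb E h_\psi(V)$ for measurable functions with $|h_\psi|\le1$, and $\hat c,\hat c^*$ are the corresponding averages.

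Pointwise regularity is the usual condition for bootstrapping the vector $c(\psi)$ when $\psi$ is given. It asks for no uniformity in $\psi$.

### 2.2 Multipliers without Constraint Qualifications

For $K\subseteq\Psi$, let $v_K(b)$ be the value of (1) with $\psi$ restricted to $K$.

**Lemma 2.1.** *Fix a countable family of subsets of $\Psi$ that includes $\Psi$. For Lebesgue-almost every $b$, each $v_K$ in the family is continuous at $b$ as an extended real function, and is differentiable at $b$ if finite there. If moreover $v_K(b)=v(b)$ is finite, then*

$$\nabla v_K(b)=\nabla v(b)=:-\lambda(b),\qquad\lambda(b)\ge0.$$

Thus every member of the family that achieves the optimum can adjust to a change in $b$ at the same price $\lambda(b)$.

### 2.3 A Lipschitz Parameterization

The function $v$ may jump. For the uniform results, where $\beta$ is bounded, we use

$$w(x)=\inf_{\psi\in\Psi}\max\Big\{\beta(\psi),\ \max_j\,(g_j(\psi)-x_j)\Big\},\qquad x(b)=b-v(b)\mathbf 1.$$

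The function $w$ is finite and 1-Lipschitz for $|\cdot|$. Let $\hat w^*$ be its bootstrap version.

**Lemma 2.2.** *On the set where $v$ is finite:*

1. *$w(x(b))=v(b)$, and the two problems have the same solutions.*
2. *$|b-b'|\le2|x(b)-x(b')|$. Hence the preimage under $x(\cdot)$ of a set of measure $\delta$ has outer measure at most $2^m\delta$.*
3. *If $v$ is differentiable at $b$ and $w$ at $x(b)$, then $\nabla w(x(b))=-\lambda(b)/(1+\|\lambda(b)\|_1)$.*

## 3 Sensitivity Intervals

### 3.1 Coverage

For a solution $\psi$ of (1), define the influence function of the Lagrangian,

$$\ell_\psi=\varphi_{\psi,0}+\lambda(b)^\top\varphi_{\psi,g}.$$

**Theorem 3.1.** *Suppose that the program is (a) pointwise regular, or (b) a bounded average program. Outside a Lebesgue null set of levels $b$, the following holds whenever $v(b)$ is finite and, in case (a), attained. There is a mean-zero $\ell\in L^2(P)$ such that*

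$$\sqrt n\{\hat v^*(b)-v(b)\}\le S_n^*(\ell)+o_{\mathbb P}(1).\tag{2}$$

*If $\psi$ is any solution, one may take $\ell=\ell_\psi$. Consequently,*

$$\liminf_{n\to\infty}\pi_n(b,\eta)\ge1-\alpha$$

*for every $\eta>0$, and also for $\eta=0$ if $\ell\neq0$.*

The theorem covers infinite-dimensional sensitivity parameters, integer decisions, chance constraints, and budget-constrained treatment rules from an arbitrary class. The plug-in estimator need not even be consistent, in which case the bound may be very conservative.

**Remark 3.1.** The tolerance $\eta$ only guards against zero variance, which defeats the percentile bootstrap even without optimization. An example is the square of a mean that equals zero.

### 3.2 Limit Distribution

When the estimation error converges as a process, inequality (2) has a matching lower bound. Let $\mathcal S(b)$ denote the solution set.

**Theorem 3.2.** *Let $\Psi$ be a compact metric space and let the components of $c$ be lower semicontinuous. Suppose that $\sqrt n(\hat c-c,\ \hat c^*-\hat c)\rightsquigarrow(\mathbb G,\mathbb G')$ in the supremum norm, where the limit has continuous paths. Then, for almost every $b$ with $v(b)<\infty$,*

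$$\sqrt n\big(\hat v(b)-v(b),\ \hat v^*(b)-v(b)\big)\rightsquigarrow\big(T(\mathbb G),\ T(\mathbb G+\mathbb G')\big),$$

*where*

$$T(z)=\inf_{\psi\in\mathcal S(b)}\{z_0(\psi)+\lambda(b)^\top z_g(\psi)\}.$$

*Suppose also that the program is pointwise regular and all solutions have the same $\ell_\psi=\ell\ne0$. Then $\sqrt n\{\hat v(b)-v(b)\}=S_n(\ell)+o_{\mathbb P}(1)$, equality holds in (2), and $\pi_n(b,0)\to1-\alpha$.*

For convex programs with a Slater point, Shapiro (1991) obtains a minimum over solutions of a maximum over multipliers. At almost every $b$ the maximum disappears and convexity is unnecessary. If $T$ is nonlinear, the bootstrap is in general inconsistent for the law of $\hat v$ (Fang and Santos, 2019). Theorem 3.1 shows that the percentile bound remains valid.

## 4 Uniform Coverage

Pointwise limits can be misleading in partially identified problems. We therefore bound the size of the set of levels that are undercovered at a given sample size.

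### 4.1 Arbitrary Programs

**Theorem 4.1.** *For every $m\ge1$ and $\alpha,\varepsilon,\eta\in(0,1)$ there is an integer $N_0$ with the following property. For every bounded average program with $m$ constraints and every $P$, all but at most $N_0$ integers $k\ge0$ are such that, whenever $4^k\le n<4^{k+1}$,*

$$\pi_n(b,\eta)\ge1-\alpha-\varepsilon$$

*for all $b\in[-1,1]^m$ outside a set of measure at most $\varepsilon$.*

The constant $N_0$ is the same for all decision sets, integrands and distributions. The proof adapts the energy argument behind quantitative differentiation of Lipschitz functions (Dorronsoro, 1985; David and Semmes, 1993) and applies it also to the estimation error.

**Remark 4.1.** The exceptional sample sizes cannot be confined to an initial segment that is common to all programs. If $\eta\le\alpha/4$, there is a sequence of programs, one for each $n$, whose coverage tends to zero on a set of levels of measure $\alpha/4+o(1)$. See Appendix C.3.

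### 4.2 Semialgebraic Programs

Let $\Psi$ be a compact and $\Theta\subseteq\mathbb R^d$ an open semialgebraic set. Let $c(\psi,\theta)$ be semialgebraic, and let $c$ and its first two derivatives in $\theta$ be jointly continuous. The true parameter is $\theta(P)=\mathbb E_Ph(V)$, estimated by the sample mean.

Fix a compact $\Theta_0\subset\Theta$ and $B>0$. Let $\mathcal P$ contain all $P$ with $\theta(P)\in\Theta_0$ and $\mathbb E_P\exp(|h(V)|/B)\le2$. Where $v$ is finite and differentiable, let $\sigma(b)$ be the smallest standard deviation of $\ell_\psi$ over the solutions.

**Theorem 4.2.** *For every bounded cube $Q$ there is a constant $C$ such that, for all $P\in\mathcal P$, $n\ge2$ and $\kappa>0$,*

$$\int_Q\{1-\alpha-\pi_n(b,0)\}_+\,db\le\frac{C(\log n)^4}{\kappa\sqrt n}+\operatorname{Leb}\{b\in Q:\sigma(b)<\kappa(1+\|\lambda(b)\|_1)\}.$$

If the normalized variance is bounded below, the average undercoverage is therefore of order $n^{-1/2}$ up to logarithms. This is the usual accuracy of a one-sided percentile bound for a smooth parameter.

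## 5 Example: Partial Correlations

### 5.1 Coverage of the Partially Identified Region

Let $V=(\tilde X,Z,\dot X,D,Y)$ consist of covariates $X=(\tilde X,\dot X)$, potential instruments $Z$, a treatment $D$ and an outcome $Y$. Let $\Sigma=\Lambda\Lambda^\top$ be the Cholesky factorization of its positive definite covariance matrix.

Standardize the unmeasured vector $U$ to have identity covariance and write $\operatorname{cov}(V,U)=\Lambda\psi$. The joint covariance is positive definite exactly when $\|\psi\|_{\mathrm{op}}<1$. The restriction $R^2_{U\sim\dot X\mid\tilde X,Z}=0$ of Freidling and Zhao says that the rows of $\psi$ belonging to $\dot X$ vanish. Let $\Psi$ be a compact semialgebraic set of such matrices.

The objective is the coefficient of $D$ in the regression of $Y$ on $(D,X,Z,U)$. Each $g_j$ is a partial correlation, its negative, a partial $R^2$, or a ratio of two partial $R^2$-values. We require the denominators to be nonzero on $\Psi$. These forms include all direct and comparative bounds in Table 1 of Freidling and Zhao. We estimate $\Sigma$ by the sample covariance matrix.

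With $\bar V=V-\mathbb EV$ and $e_Y$ the coordinate vector of $Y$, we assume that for some $\gamma>0$,

$$\operatorname{var}(\bar V^\top A\bar V)\ge\gamma|Ae_Y|^2\quad\text{for all symmetric }A.\tag{3}$$

This holds if $V$ has finite fourth moments and $Y$ has an atomless conditional law given the other variables. Discrete covariates are allowed.

**Corollary 5.1.** *Let $I_n(b)$ be the percentile interval with probability $\alpha/2$ in each tail.*

1. *For every $P$ with finite fourth moments that satisfies (3), and almost every $b$,*
$$\liminf_n\mathbb P\{\mathrm{PIR}(b)\subseteq I_n(b)\}\ge1-\alpha.$$
2. *Consider all $P$ satisfying (3) with $\mathbb E\exp(\gamma|V|^2)\le2$, and with the eigenvalues of $\Sigma$ and all denominators at least $\gamma$. Uniformly over these $P$, for every bounded cube $Q$,*
$$\int_Q\big[1-\alpha-\mathbb P\{\mathrm{PIR}(b)\subseteq I_n(b)\}\big]_+\,db\le C(\log n)^{5/2}n^{-1/4}.$$

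### 5.2 Tied Benchmarks

The null set cannot be removed. Let $X_1,\dots,X_m,\varepsilon_D,Y$ be independent standard normal and $D=\sum_jX_j+\varepsilon_D$. Take one-dimensional $U$, $\dot X=X$ and no instrument. Impose $|R_{D\sim U\mid X}|\le0.9$, $|R_{Y\sim U\mid X,D}|\le1/2$ and the comparative bounds

$$R^2_{D\sim U\mid X_{-j}}\le b_j\,R^2_{D\sim X_j\mid X_{-j}},\qquad j=1,\dots,m.$$

**Proposition 5.2.** *For every $\tau\in(0,0.9)$,*

$$\lim_{m\to\infty}\ \limsup_{n\to\infty}\ \pi_n(\tau^2\mathbf 1,0)=0.$$

Comparing $U$ with many equally strong covariates by a common factor is thus unsafe. In particular, "almost every" must refer to the whole vector $b$, and cannot be restricted to a one-parameter family.

## 6 Discussion

Our results concern the unmodified percentile bootstrap. Other methods change the procedure in order to hold at a prescribed level. Tudball et al. (2023) enlarge the estimated feasible set, and Cui and Li (2025) augment the parameter. Bugni, Canay and Shi (2017) and Kaido, Molinari and Stoye (2019) treat moment inequalities under geometric or regularity conditions. Budanova and Mbakop (2026) treat linear programs without constraint qualifications. Such methods remain necessary when ties are structural, as in Section 5.2.

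Generic regularity has a long history in smooth and semialgebraic optimization (Spingarn and Rockafellar, 1979; Bolte, Hochart and Pauwels, 2018). Those results show that a constraint qualification usually holds. Theorems 3.1 and 4.1 apply to programs for which none can be formulated.

Several limitations remain. The number of estimated constraints is fixed. An estimated equality constraint is a pair of opposite inequalities whose levels lie in a null set, so it is covered only after relaxation. We give no explicit value for $N_0$ and do not claim that the rate in Corollary 5.1 is optimal. Finally, the coverage results are for percentile intervals and do not address the BCa correction.

## Appendix A: Preliminaries

**Proof of Lemma 2.1.** A real function on $\mathbb R^m$ that is nonincreasing in each coordinate is Lebesgue measurable and Fréchet differentiable almost everywhere (Chabrillac and Crouzeix, 1987). Apply this to each function $\arctan v_K$ and discard the countably many null sets. If $v_K(b)=v(b)$ is finite, the nonnegative function $v_K-v$ has a minimum at $b$, so its gradient vanishes. ∎

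**Proof of Lemma 2.2.** The maximum defining $w(x)$ is at most $y$ exactly when $\beta(\psi)\le y$ and $g(\psi)\le x+y\mathbf 1$. At $x=x(b)$, this is possible for every $y>v(b)$ and impossible for $y<v(b)$. For $y=v(b)$ it describes the solutions of (1). This proves part 1.

If $v(b)-v(b')>|x(b)-x(b')|$, then $b>b'$ in every coordinate, contradicting monotonicity. By symmetry, $|v(b)-v(b')|\le|x(b)-x(b')|$, which gives part 2.

For part 3, differentiate $w(b-v(b)\mathbf 1)=v(b)$. With $a=\nabla w$, this gives $a+(a^\top\mathbf 1)\lambda=-\lambda$, whose solution is the stated one. ∎

We use the following standard consequence of Lindeberg's theorem and the law of large numbers.

**Lemma A.1.** *Let $\varphi_n$ be uniformly bounded vector-valued functions, of mean zero under $P_n$, whose covariance matrices converge to $\Gamma$. Then $S_n(\varphi_n)\rightsquigarrow N(0,\Gamma)$, and the conditional law of $S_n^*(\varphi_n)-S_n(\varphi_n)$ converges weakly to $N(0,\Gamma)$ in probability. Hence $S_n^*(\varphi_n)\rightsquigarrow N(0,2\Gamma)$. The same holds for a fixed $P$ and a fixed square-integrable $\varphi$.*

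By a subsequence argument, these normal approximations are uniform over all distributions and all functions with a given bound and dimension.

## Appendix B: Proofs for Section 3

Throughout, $t=n^{-1/2}$ and $\lambda=\lambda(b)$.

### B.1 Proof of Theorem 3.1

We first establish the following claim for a suitable mean-zero $\varphi\in L^2(P)^{1+m}$.

**Claim.** *For each $u\in\mathbb R^m$ and $\varepsilon>0$, and all large $n$, there is a finite nonrandom subset of $\Psi$ which, with probability at least $1-\varepsilon$, contains a point $\psi$ satisfying*

$$\sqrt n\{\hat c^*(\psi)-(v(b),b)\}\le(\lambda^\top u,-u)+S_n^*(\varphi)+\varepsilon\mathbf 1.\tag{4}$$

*Case (a).* Let $\mathcal D$ be a countable dense set of mean-zero functions in $L^2(P)^{1+m}$. For $\xi\in\mathcal D$ and positive integers $r,N$, define

$$K(\xi,r,N)=\Big\{\psi:\ \mathbb P\big(|\sqrt n\{\hat c^*(\psi)-c(\psi)\}-S_n^*(\xi)|>1/r\big)\le1/r\ \text{ for all }n\ge N\Big\}.$$

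Exclude the null set that Lemma 2.1 assigns to this countable family. Let $\psi_0$ be any solution at $b$ and put $\varphi=\varphi_{\psi_0}$.

Take $r\ge3/\varepsilon$. By Chebyshev's inequality, there is $\xi\in\mathcal D$ with

$$\mathbb P\{|S_n^*(\xi-\varphi)|>1/(2r)\}\le1/(2r)\quad\text{for all }n.$$

Pointwise regularity then puts $\psi_0$ in $K=K(\xi,r,N)$ for some $N$. Thus $v_K(b)=v(b)$, and Lemma 2.1 gives

$$v_K(b-tu)=v(b)+t\lambda^\top u+o(t).$$

For large $n$ we can therefore choose a nonrandom $\psi_n\in K$ with

$$g(\psi_n)\le b-tu,\qquad\beta(\psi_n)\le v(b)+t\lambda^\top u+t/r.$$

With probability at least $1-2/r$, the error $\sqrt n\{\hat c^*(\psi_n)-c(\psi_n)\}$ is within $2/r$ of $S_n^*(\varphi)$. Then $\psi_n$ satisfies (4).

*Case (b).* Let $\mathcal H$ be the weak closure of $\{h_\psi\}$ in $L^2(P)^{1+m}$. It is weakly compact and metrizable, and its elements have versions bounded by 1. Consider the enlarged average program with decision variable $h\in\mathcal H$. Its infimum is attained whenever it is feasible, because $h\mapsto\mathbb Eh$ is weakly continuous.

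Every $\mathbb Eh$ is a limit of vectors $c(\psi)$. Hence the enlarged value $\bar v$ satisfies $\lim_{\delta\downarrow0}v(b+\delta\mathbf 1)\le\bar v(b)\le v(b)$, and so $\bar v=v$ almost everywhere. Exclude the null sets of both programs. Where the two values agree their gradients agree, as in Lemma 2.1. Case (a) now supplies $\varphi$ and a nonrandom $h_n\in\mathcal H$ that satisfies the Claim with $\varepsilon/2$.

Fix an integer $L$. Since $h_n$ is a weak limit of the $h_\psi$, we can successively choose $\psi_1,\dots,\psi_L$ so that the differences $d_i=h_{\psi_i}-h_n$ have means and cross-covariances at most $1/n$ in absolute value. Consider the $L$ vectors

$$\sqrt n\{\hat c^*(\psi_i)-\hat c^*(h_n)\}=\sqrt n\,\mathbb Ed_i+S_n^*(d_i-\mathbb Ed_i).$$

By Lemma A.1, their subsequential joint limits are independent centred Gaussian vectors with variances at most 8. Each has norm below $\varepsilon/2$ with probability at least some $p=p(\varepsilon,m)>0$. Choose $L$ with $(1-p)^L<\varepsilon/2$. Then $\{\psi_1,\dots,\psi_L\}$ satisfies the Claim.

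*Proof of (2).* Put $\ell=\varphi_0+\lambda^\top\varphi_g$ and fix $\varepsilon,\delta>0$. Choose $M$ with $\mathbb P\{|S_n^*(\varphi)|>M\}\le\delta/2$ for all $n$. Apply the Claim to every point of the finite grid

$$\mathcal U=\varepsilon\mathbb Z^m\cap[-M-2\varepsilon,M+2\varepsilon]^m,$$

with tolerance $\min\{\varepsilon,\delta/(2\,\#\mathcal U)\}$. For large $n$, on a measurable event of probability at least $1-\delta$, the conclusions hold for all $u\in\mathcal U$, and some $u\in\mathcal U$ satisfies

$$S_n^*(\varphi_g)+\varepsilon\mathbf 1\le u\le S_n^*(\varphi_g)+2\varepsilon\mathbf 1.$$

For this $u$, the point in (4) has $\hat g^*(\psi)\le b$. Therefore

$$\sqrt n\{\hat v^*(b)-v(b)\}\le S_n^*(\ell)+\varepsilon(1+2\|\lambda\|_1),$$

which proves (2).

*Coverage.* By (2) and Markov's inequality, for each $\varepsilon>0$,

$$\mathbb P^*\{\hat v^*(b)\le v(b)+\eta t\}\ge\mathbb P^*\{S_n^*(\ell)\le\eta-\varepsilon\}-o_{\mathbb P}(1).$$

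The bound covers when the left side is at least $\alpha$. If $\ell$ has standard deviation $s>0$, the right side equals $\Phi\{(\eta-\varepsilon-S_n(\ell))/s\}+o_{\mathbb P}(1)$, where $\Phi$ is the standard normal distribution function. Hence

$$\liminf_n\pi_n(b,\eta)\ge\Phi\{\Phi^{-1}(1-\alpha)+(\eta-\varepsilon)/s\}.$$

Now let $\varepsilon\downarrow0$. If $\ell=0$ and $\eta>0$, take $\varepsilon<\eta$, so that the right side tends to 1. ∎

### B.2 Proof of Theorem 3.2

Apply Lemma 2.1 to the closed balls with rational radii and centres in a countable dense set. Let $v[z]$ denote the value at $b$ of the program with coefficients $c+z$. We show that

$$t^{-1}\{v[tz_n]-v(b)\}\to T(z)\tag{5}$$

whenever $z_n\to z$ uniformly and $z$ is continuous.

Cover $\Psi$ by finitely many of the balls $K$, on each of which $z$ oscillates by at most $\varepsilon$. Let $z^K$ be a value of $z$ on $K$. For large $n$, the value of the perturbed program restricted to $K$ lies between the two numbers

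$$v_K(b-tz^K_g\pm2\varepsilon t\mathbf 1)+tz_0^K\mp2\varepsilon t.$$

If $K$ misses $\mathcal S(b)$, compactness and lower semicontinuity give $v_K(b)>v(b)$. By continuity of $v_K$, this ball is eventually irrelevant. Otherwise $v_K(b)=v(b)$, and the two numbers equal

$$v(b)+t\{z_0^K+\lambda^\top z_g^K\mp2\varepsilon(1+\|\lambda\|_1)\}+o(t).$$

Taking the minimum over $K$ and letting $\varepsilon\downarrow0$ proves (5).

The extended continuous mapping theorem (van der Vaart and Wellner, 1996, Theorem 1.11.1) gives the joint limit. Since $T$ is Lipschitz, it also shows that the two normalized values differ by $o_{\mathbb P}(1)$ from $T(\sqrt n(\hat c-c))$ and $T(\sqrt n(\hat c^*-c))$.

If all $\ell_\psi$ coincide, the continuous process $\mathbb G_0+\lambda^\top\mathbb G_g$ is almost surely constant on $\mathcal S(b)$, and likewise for $\mathbb G'$. We may then replace $T$ by evaluation at a single solution, which gives both expansions. Finally, with $s$ the standard deviation of $\ell$,

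$$\mathbb P^*\{\hat v^*(b)\le v(b)\}=\Phi(-S_n(\ell)/s)+o_{\mathbb P}(1)$$

is asymptotically uniform. ∎

## Appendix C: Uniformity over Arbitrary Programs

We keep $t=n^{-1/2}$ and put $Q_0=[-2,2]^m$.

### C.1 A Local Bound

**Lemma C.1.** *For each $\delta\in(0,1)$ there is $N(m,\delta)$ such that, for every bounded average program and every $P$, all but $N(m,\delta)$ values of $k$ have the following property. For $4^k\le n<4^{k+1}$ and all $x\in Q_0$ outside a set of measure at most $\delta$, there is a mean-zero $\ell$ with $|\ell|\le6$ such that*

$$\hat w^*(x)\le w(x)+t\{S_n^*(\ell)+\delta\}$$

*on an event of probability at least $1-\delta$.*

*Proof.* It suffices to bound the number of exceptional $k\le k_1$ independently of $k_1$. Put $\gamma=\delta/5$. Because the functions defining $w$ are 1-Lipschitz in $x$, there is a piecewise constant map $x\mapsto\psi(x)$ on $Q_0$ that attains $w(x)$ to within $\gamma2^{-k_1-1}\le\gamma t$. Put

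$$\varphi^x=h_{\psi(x)}-\mathbb Eh_{\psi(x)},\qquad E(x)=S_n^*(\varphi^x),$$

so that $\hat c^*(\psi(x))=c(\psi(x))+tE(x)$. Let $G(x)$ be a centred Gaussian field with covariance $2\mathbb E\{\varphi^x(\varphi^{x'})^\top\}$. It does not depend on $n$.

We exclude four sets of pairs consisting of a point $x$ and an outcome. Each will have measure at most $\delta^2/4$ under $\operatorname{Leb}\otimes\mathbb P$. All constants below depend only on $m$ and $\delta$.

*Step 1: Large errors.* Choose $M$ by Chebyshev's inequality and exclude the pairs with $|E(x)|>M$. Choose continuous functions $\chi_1,\dots,\chi_R:\mathbb R^{1+m}\to[0,1]$, each supported in a cube of side $\gamma$, such that at every point of $[-M,M]^{1+m}$ one of them equals 1.

*Step 2: Boundaries.* For $k\ge q$, call the dyadic cubes of side $2^{q-k}$ *coarse*. Exclude the points within $2Mt$ of the boundary of their coarse cube. For a large fixed $q$, they have the required small measure.

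*Step 3: Flatness.* Call the dyadic cubes of side $2^{-k-r}$ *fine*, where $2^{1-r}\le\gamma$. Let $A_j$ denote averaging over dyadic cubes of side $2^{-j}$, and put $\Delta_k=A_{k+r}-A_{k-q}$.

We can choose $r$ and $\zeta'>0$ with the following property. If the mean square of $\Delta_k\nabla w$ on a coarse cube $I$ is at most $\zeta'$, then

$$|w(x')-w(x)-a^\top(x'-x)|\le\gamma t\qquad(x,x'\in I),\tag{6}$$

where $a$ is the average of $\nabla w$ on $I$, so that $\|a\|_1\le1$.

Indeed, otherwise we could rescale counterexamples to the unit cube, with $r\to\infty$ and $\zeta'\to0$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly after subtracting constants, and the slopes $a$ converge. Averages of the gradient over each fixed dyadic cube also converge, and they all have the same limit as $a$. The limit function is therefore affine with this slope. This contradicts the failure of (6), whose rescaled tolerance is at least $\gamma2^{-q-1}$.

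Now consider the Hilbert-space-valued function

$$F(x)=\big(\nabla w(x),\chi_1(G(x)),\dots,\chi_R(G(x))\big)\in\mathbb R^m\oplus(L^2)^R.$$

Orthogonality of dyadic martingale differences gives

$$\sum_{k\ge q}\int_{Q_0}\|\Delta_kF\|^2\le(q+r)\,4^m(1+R).$$

For any $\zeta>0$, all but a bounded number of $k$ thus satisfy $\int\|\Delta_kF\|^2\le\zeta$. Consider such a $k$. The coarse cubes on which (6) fails have total measure at most $\zeta/\zeta'$, and we exclude them.

*Step 4: Holes.* Let $f_i(x)=\chi_i(E(x))$. We have

$$\int(\Delta_kf_i)^2=\int f_iA_{k+r}f_i-\int f_iA_{k-q}f_i.$$

The expectation of this quantity involves only averages of $\mathbb E\{f_i(x)f_i(x')\}$. Lemma A.1 lets us replace $E$ by $G$ in these averages, with an error that tends to zero uniformly over programs. After discarding a bounded number of small $k$, we obtain

$$\sum_i\mathbb E\int(\Delta_kf_i)^2\le2\zeta.$$

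Say that $x$ *sees a hole* if, for some $i$, we have $f_i(x)=1$ while $f_i$ vanishes on a fine cube inside the coarse cube $I$ containing $x$. For such a pair $(i,I)$, let $\mu$ be the average of $f_i$ on $I$. Then

$$\operatorname{Leb}\{x\in I:f_i(x)=1\}\le\mu\operatorname{Leb}(I),\qquad\int_I(\Delta_kf_i)^2\ge\mu^2\,2^{-m(q+r)}\operatorname{Leb}(I).$$

By Cauchy–Schwarz, the expected measure of the points that see a hole is at most $\{4^mR\,2^{m(q+r)}\,2\zeta\}^{1/2}$. Exclude these pairs too, and choose $\zeta$ small enough for Steps 3 and 4.

*Step 5: Conclusion.* For a remaining pair, put $u=E_g(x)-E_0(x)\mathbf 1$. The point $x-tu$ lies in the same coarse cube as $x$. Since $x$ sees no hole, the fine cube containing $x-tu$ has a point $x'$ with

$$|x'-x+tu|\le\gamma t,\qquad|E(x')-E(x)|\le\gamma.$$

Using $\psi(x')$ in the definition of $\hat w^*(x)$, and then (6), gives

$$\hat w^*(x)\le w(x')+tE_0(x)+3\gamma t\le w(x)+t\{E_0(x)-a^\top u\}+5\gamma t.$$

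The expression in braces is $S_n^*(\ell)$ for $\ell=\varphi_0^x-a^\top(\varphi_g^x-\varphi_0^x\mathbf 1)$, and $|\ell|\le6$. The excluded pairs have measure at most $\delta^2$, so Markov's inequality completes the proof. ∎

### C.2 Proof of Theorem 4.1

Let $0<\tau\le\eta/2$ and $b'=b-\tau t\mathbf 1$. The function $\tilde v=\min(v,2)$ is monotone and bounded. Comparing its integrals over a cube and its translate gives

$$\int_{[-1,1]^m}\{\tilde v(b')-\tilde v(b)\}\,db\le C_m\tau t.$$

Hence the levels with $v(b)<\infty$ and $v(b')>v(b)+\eta t/2$ have measure at most $2C_m\tau/\eta$. Choose $\tau$ to make this at most $\varepsilon/2$. Levels with $v(b)=\infty$ are always covered.

Choose $\delta<\tau/2$ with $2^m\delta\le\varepsilon/2$, $3\sqrt\delta\le\varepsilon$ and $\alpha+\sqrt\delta<1$. Take $k$ as in Lemma C.1. For the remaining levels, $x=x(b')$ lies in $Q_0$. By Lemma 2.2, it avoids the exceptional set of Lemma C.1 for all $b$ outside a further set of measure $\varepsilon/2$.

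On the event of Lemma C.1, the inequality $S_n^*(\ell)\le\tau/2$ implies $\hat w^*(x)<v(b')+\tau t$. Some $\psi$ then satisfies

$$\hat g^*(\psi)\le b,\qquad\hat\beta^*(\psi)\le v(b')+\tau t\le v(b)+\eta t.$$

By Markov's inequality,

$$1-\pi_n(b,\eta)\le\sqrt\delta+\mathbb P\big[\mathbb P^*\{S_n^*(\ell)\le\tau/2\}<\alpha+\sqrt\delta\big].$$

The last term is at most $\alpha+\sqrt\delta+o(1)$, uniformly in $P$ and $\ell$. To see this, pass to a subsequence on which the variance of $\ell$ converges and apply Lemma A.1. If the limiting variance is positive, the conditional probability has a continuous limit law that is stochastically larger than uniform. If it is zero, the conditional probability tends to 1. Discarding a bounded number of small $k$ finishes the proof. ∎

### C.3 Proof of Remark 4.1

Let $V=\pm1$ with equal probabilities, $\Psi=t\mathbb Z\cap[-1/2,1/2]$ and $h_\psi(V)=(-\psi+V/2,\ \psi-V/2)$. For $b\in[\psi_0,\psi_0+\alpha t/4]$ with $\psi_0\in\Psi$, we have $v(b)=-\psi_0$. The event $\hat v^*(b)\le v(b)+\eta t$ forces

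$$S_n^*(V/2)\in\mathbb Z+[-\alpha/4,\alpha/4].$$

A normal density with variance $1/4$ sums to less than $1.8$ over any translate of $\mathbb Z$. By Lemma A.1, the displayed event has conditional probability at most $0.9\alpha+o_{\mathbb P}(1)$. Coverage therefore tends to zero uniformly over these $b$. ∎

## Appendix D: Proof of Theorem 4.2

Constants do not depend on $P$, $n$, $b$ or $\kappa$. Put $\theta=\theta(P)$ and $r=C_0(\log n)^{3/2}/\sqrt n$, with $C_0$ large. We may assume that $n$ is large and $\kappa$ is bounded, since otherwise the claim is trivial.

*Step 1: Geometry.* Semialgebraic families admit semialgebraic selections, and semialgebraic functions are $C^1$ off a set of lower dimension (van den Dries, 1998). Choose a minimizer $\psi(x)$ for $w(x)$ that is semialgebraic in $(x,\theta)$. Let $J(x)=D_\theta c(\psi(x),\theta)$, and let $a(x)=\nabla w(x)$, set to zero where undefined. Both functions are bounded and semialgebraic in $(x,\theta)$.

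Let $\omega(x)$ be the oscillation of $(a,J)$ on the ball of radius $C_1r$ about $x$, capped at 1. Set $\omega(x)=1$ if $w$ is not $C^1$ on this ball.

We use the following consequence of Wongkew (1993). Within a fixed ball, the $r$-neighbourhood of the zero set of a nonzero polynomial of bounded degree has volume at most $Cr$, for $r\le1$. The boundary of any fibre of a fixed semialgebraic set lies in such a zero set. Namely, take the product of those defining polynomials that do not vanish identically on the fibre space.

If $\omega(x)>\varepsilon$, the ball about $x$ meets either the set where $w$ is not locally $C^1$, or the boundary of one of $O(1/\varepsilon)$ superlevel sets of the coordinates of $(a,J)$. Hence $\operatorname{Leb}\{\omega>\varepsilon\}\le Cr/\varepsilon$ on bounded sets. Integrating over $\varepsilon$ and applying Lemma 2.2 gives

$$\int_{Q\cap\{v<\infty\}}\{\omega(x(b))+r\}\,db\le Cr\log n.\tag{7}$$

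*Step 2: Linearization.* Let $v$ be finite and differentiable at $b$, put $x=x(b)$, and suppose $\omega=\omega(x)<1$. On the event $|\hat\theta^*-\theta|\le r$, put

$$z=J(x)(\hat\theta^*-\theta),\qquad u=z_g-z_0\mathbf 1.$$

For $C_1$ large, the point $x-u$ lies in the ball about $x$. Evaluating the bootstrap program at $\psi(x-u)$ and using Taylor's theorem gives

$$\hat w^*(x)\le w(x-u)+z_0+C(\omega+r)r\le v(b)+z_0-a(x)^\top u+C'(\omega+r)r.$$

By Lemma 2.2,

$$z_0-a(x)^\top u=S_n^*(W)/\sqrt n,\qquad W=\ell_{\psi(x)}/(1+\|\lambda(b)\|_1).$$

Thus $\hat v^*(b)\le v(b)$ whenever, in addition, $S_n^*(W)\le-y$, where $y=C(\omega+r)(\log n)^{3/2}$.

*Step 3: Normal approximation.* The variable $W$ is a linear form in $h(V)-\theta$ with bounded coefficients. Suppose its standard deviation $s$ is at least $\kappa$. Put $\rho=(\log n)^{3/2}/(s\sqrt n)$. We may assume that $\rho$ is small, since the bound below is otherwise trivial.

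Truncation at $C\log n$ and Bernstein's inequality show that, with probability at least $1-C/n$:

- $\max_i|h(V_i)|\le C\log n$;
- $|\hat\theta-\theta|\le r/2$;
- the empirical variance of $W$ is $s^2(1+O(\rho))$.

For the last statement, the truncated $W^2$ is bounded by $C(\log n)^2$ and has variance at most $Cs^2(\log n)^2$.

On this event, Hoeffding's inequality gives $\mathbb P^*(|\hat\theta^*-\theta|>r)\le1/n$. The conditional Berry–Esseen bound then gives

$$\mathbb P^*\{\hat v^*(b)\le v(b)\}\ge\Phi(-S_n(W)/s)-C(\rho+y/s).$$

Truncation also gives $\mathbb E|W|^3\le Cs^2\log n+n^{-2}$. By Berry–Esseen again, $\Phi(-S_n(W)/s)$ is uniform up to Kolmogorov distance $C\rho$. Since $\rho\le Cy/s$, we conclude that

$$1-\alpha-\pi_n(b,0)\le C\{\omega(x(b))+r\}(\log n)^{3/2}/\kappa.$$

This inequality is trivial when $\omega=1$. Integrate it using (7), and bound the undercoverage by 1 where $\sigma(b)<\kappa(1+\|\lambda(b)\|_1)$. ∎

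## Appendix E: Proofs for Section 5

### E.1 Proof of Corollary 5.1

We first check the sufficient condition for (3). Suppose $\bar V^\top A\bar V$ is almost surely constant. Given the other variables, it is a polynomial in $Y$, so atomlessness forces $A_{YY}=0$ and $\sum_{j\ne Y}A_{Yj}\bar V_j=0$. Since $\Sigma$ is positive definite, $Ae_Y=0$. In finite dimensions, this inclusion of kernels implies (3).

The function $c(\psi,\Sigma)$ is smooth and semialgebraic. The program is therefore pointwise regular and attains its minimum whenever it is feasible. In part 2, it satisfies the conditions of Theorem 4.2 with $h(V)=(V,VV^\top)$. It remains to bound $\sigma(b)$ from below.

At a solution $\psi$, let $A$ be the symmetric gradient of $\beta+\lambda^\top g$ with respect to $\Sigma$. Then $\ell_\psi=\bar V^\top A\bar V-\operatorname{tr}(A\Sigma)$.

The transformations $Y\mapsto(1+s)Y$ and $Y\mapsto Y+sD$ are lower triangular, so they leave $\psi$ unchanged. The first multiplies $\beta$ by $1+s$ and fixes $g$. The second adds $s$ to $\beta$. Differentiating at $s=0$ gives

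$$2(Ae_Y)^\top\Sigma e_Y=v(b),\qquad|2(Ae_Y)^\top\Sigma e_D|\ge1-C\|\lambda\|_1.$$

By (3),

$$C\sigma(b)\ge|v(b)|+(1-C\|\lambda\|_1)_+.$$

For small $\kappa$, the inequality $\sigma(b)<\kappa(1+\|\lambda\|_1)$ therefore forces $\|\lambda\|_1$ to be bounded away from zero, and then $|v(b)|+\kappa\le C\kappa\|\lambda\|_1$.

On each coordinate line, the function $\operatorname{sign}(v)\log(1+|v|/\kappa)$ is monotone where $v$ is finite, with range of length $O(\log(1/\kappa))$. Its partial derivatives are $-\lambda_j/(|v|+\kappa)$. Hence

$$\int_{Q\cap\{v<\infty\}}\frac{\|\lambda(b)\|_1}{|v(b)|+\kappa}\,db\le C\log(1/\kappa),$$

and Markov's inequality gives

$$\operatorname{Leb}\{b\in Q:\sigma(b)<\kappa(1+\|\lambda(b)\|_1)\}\le C\kappa\log(1/\kappa).$$

Letting $\kappa\downarrow0$ shows that $\sigma(b)>0$ almost everywhere, so Theorem 3.1 applies with $\eta=0$. For part 2, take $\kappa=(\log n)^{3/2}n^{-1/4}$ in Theorem 4.2. The same arguments apply to $-\beta$. A union bound over the two ends of the interval completes the proof. ∎

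### E.2 Proof of Proposition 5.2

Let $f(x)=x/\sqrt{1-x^2}$ and $f_j=f(R_{D\sim X_j\mid X_{-j}})$. Because $U$ is uncorrelated with $X$, the $j$th comparative bound is equivalent to $R^2_{D\sim U\mid X}\le b_jf_j^2$.

Let $s$ be the ratio of the residual standard deviations of $Y$ given $(X,D)$ and of $D$ given $X$. The omitted variable bias formula (Cinelli and Hazlett, 2020; Freidling and Zhao, 2023) states that

$$\beta=\beta_{Y\sim D\mid X}-s\,R_{Y\sim U\mid X,D}\,f(R_{D\sim U\mid X}).$$

At the true covariance matrix, $s=f_j=1$. In a neighbourhood of it,

$$v(\tau^2\mathbf 1)=\beta_{Y\sim D\mid X}-\tfrac12\,s\,f\big(\tau\min_jf_j\big).$$

The influence functions of $\beta_{Y\sim D\mid X}$, $s$ and $f_j$ are, respectively,

$$Y\varepsilon_D,\qquad\tfrac12(Y^2-\varepsilon_D^2),\qquad\big\{X_j\varepsilon_D+\tfrac12(X_j^2-1)\big\}-\tfrac12(\varepsilon_D^2-1).$$

The terms in braces are uncorrelated across $j$ and have variance $3/2$. The directional delta method gives

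$$\sqrt n(\hat v^*-v)\rightsquigarrow\sqrt2\,\big\{W_0+\tfrac12\tau f'(\tau)\max_{j\le m}W_j\big\}.$$

Here $W_1,\dots,W_m$ are independent $N(0,3/2)$ variables. The variable $W_0$ collects the terms involving only $(Y,\varepsilon_D)$, so its law does not depend on $m$.

By Markov's inequality, $\pi_n(\tau^2\mathbf 1,0)\le\alpha^{-1}\mathbb P(\hat v^*\le v)$. Therefore

$$\limsup_n\pi_n(\tau^2\mathbf 1,0)\le\alpha^{-1}\mathbb P\big\{W_0+\tfrac12\tau f'(\tau)\max_{j\le m}W_j\le0\big\},$$

which tends to zero as $m\to\infty$. ∎
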